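# A short proof of the limit theorem for composite-likelihood variational estimators with crossed random effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Reid and Kong proved consistency and asymptotic normality of Gaussian variational estimators based on a row–column composite likelihood, for Poisson and Gamma regression with crossed random effects. We give one short proof of both results for both models. It rests on an exact identity for the residuals at a stationary point, which removes the need for a separate consistency argument. The proof applies to every stationary point and allows the numbers of rows and columns to grow at different polynomial rates.

## 1. Known results and what is new

For the Poisson model with a single random intercept, Hall, Ormerod and Wand [3] proved convergence rates for Gaussian variational estimators. Hall, Pham, Wand and Wang [4] then proved asymptotic normality. Their proof starts from the rates in [3] and refines them by successive expansions of the variational parameters, using eleven classes of remainder terms.

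Xu, Reid and Kong [1, Theorems 1 and 2] extended this theory to an $m\times n$ array with crossed random effects, with $m$ and $n$ of the same order. The journal version [2] gives asymptotic normality when $\log m/\log n\to\delta\in(1/2,2)$. Its proofs occupy four supplementary sections, two for Poisson responses and two for Gamma responses. I know of no other proof. The crossed-effects limit theorems of Jiang [5] and of Lyu, Sisson and Welsh [6] concern likelihood estimators, not the variational estimator studied here.

The limit laws below are due to [1]. The new contribution is the proof, which has three ingredients.

1. A change of sign puts the Poisson and Gamma criteria in the same form.
2. Once the fitted row and column totals are held fixed, the slope solves a monotone equation in one variable. This locates the slope without any knowledge of the other parameters.
3. At every stationary point, the row residuals satisfy the exact identity (6) below. It keeps the variance estimate away from zero. A look at the two extreme rows then controls all the variational parameters at once.

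No compact parameter set, limiting objective function or earlier consistency result is needed. Apart from textbook facts, the only tools are the Marcinkiewicz–Zygmund inequality and the central limit theorem.

The argument also gives more than the statements in [1]. It proves that a maximizer exists, covers every stationary point, and yields joint linear expansions with explicit remainder orders under a growth condition that includes those of [1] and [2].

## 2. The theorem

Let $1\le i\le m$ and $1\le j\le n$. We assume the following.

- **(H1)** The variables $X_{ij},U_i,V_j$ are independent, with $U_i\sim N(0,\sigma_u^2)$, $V_j\sim N(0,\sigma_v^2)$ and $\sigma_u,\sigma_v>0$. The $X_{ij}$ are copies of a nonconstant real variable $X$ with $\phi(t)=Ee^{tX}<\infty$ for all $t$.
- **(H2)** Given these variables, the $Y_{ij}$ are independent with means $\exp(\beta_0+\beta_1X_{ij}+U_i+V_j)$. They are either Poisson, or Gamma with known shape $\alpha$.
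- **(H3)** $m,n\to\infty$, with $m\le n^C$ and $n\le m^C$ for some constant $C$.

Put $\eta_{ij}=a+bX_{ij}+\mu_i$. For $s>0$ and $\lambda_i>0$, the row criterion is

$$
L=\sum_{i,j}q_{ij}-\frac12\sum_i\Big(\frac{\mu_i^2+\lambda_i}{s}-1-\log\frac{\lambda_i}{s}\Big),\tag{1}
$$

where

$$
q_{ij}=\begin{cases}Y_{ij}\eta_{ij}-e^{\eta_{ij}+\lambda_i/2}&\text{(Poisson)},\\ -\alpha\big(\eta_{ij}+Y_{ij}e^{-\eta_{ij}+\lambda_i/2}\big)&\text{(Gamma)}.\end{cases}
$$

A star always denotes the column analogue of a row quantity. The column criterion $L^*$ has its own parameters $a^*,s^*,\mu_j^*,\lambda_j^*$ and shares the slope $b$. Up to a constant, $\mathcal L=L+L^*$ is the variational composite log-likelihood of [1]. At a maximizer or other stationary point of $\mathcal L$, set

$$
\hat\beta_1=b,\qquad \hat\sigma_u^2=s,\qquad \hat\sigma_v^2=s^*,\qquad \hat\beta_0=\frac{a+a^*}{2}-\frac{s+s^*}{4}.\tag{2}
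$$

Write

$$
h=m^{-1/2}+n^{-1/2},\qquad c=e^{\beta_0+\sigma_u^2/2+\sigma_v^2/2},\qquad e_u=e^{\sigma_u^2},\qquad e_v=e^{\sigma_v^2},
$$

$$
\Gamma(\sigma^2)=\frac18\begin{pmatrix}2(e^{\sigma^2}-1)&2\sigma^2&-\sigma^4\\ 2\sigma^2&2\sigma^2&0\\ -\sigma^4&0&\sigma^4\end{pmatrix}.
$$

In the Poisson model, let $\gamma=\phi'(\beta_1)/\phi(\beta_1)$ and

$$
\tau_1^{-1}=E\{(X-\gamma)^2e^{\beta_1X}\},\qquad \tau_2=E\{(X-\gamma)^2e^{2\beta_1X}\},
$$

$$
\Sigma=\frac{\tau_1}{c}+\frac{\tau_1^2\tau_2}{4}\big\{e_u(e_v-1)+e_v(e_u-1)+2(e_u-1)(e_v-1)\big\}.
$$

In the Gamma model, let $\gamma=EX$ and

$$
\Sigma=\frac{\alpha(e_u+e_v-2)+e_u+e_v+2}{4\alpha\operatorname{Var}X}.
$$

**Theorem.** *Assume (H1)–(H3). With probability tending to one, $\mathcal L$ has a maximizer. For any choice of maximizer, or more generally of stationary point,*

$$
\begin{aligned}
\hat\beta_0-\beta_0&=m^{-1/2}\mathbf 1^\top Z_1+n^{-1/2}\mathbf 1^\top Z_2+o_p(h),\\
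\hat\sigma_u^2-\sigma_u^2&=m^{-1/2}Z_3+o_p(h),\\
\hat\sigma_v^2-\sigma_v^2&=n^{-1/2}Z_4+o_p(h),\\
\hat\beta_1-\beta_1&=(mn)^{-1/2}Z_5+o_p(h^2).
\end{aligned}
$$

*Here $Z_1\sim N(0,\Gamma(\sigma_u^2))$ and $Z_2\sim N(0,\Gamma(\sigma_v^2))$ are independent, $Z_3\sim N(0,2\sigma_u^4)$, $Z_4\sim N(0,2\sigma_v^4)$ and $Z_5\sim N(0,\Sigma)$. In particular, all four errors are $O_p(h)$.*

*If $\log m/\log n\to\delta\in(1/2,2)$, then each error, divided by the standard deviation of its displayed normal term, converges in law to $N(0,1)$.*

**Comparison with [1].** Since $h^2\asymp m^{-1}+(mn)^{-1/2}+n^{-1}$, these are the conclusions of both Theorems 1 and 2 of [1]. Four points need comment.

- The condition written $m/n=\Omega(1)$ in [1] means that $m$ and $n$ have the same order; see Remark 2 there. It implies (H3).
- The regularity conditions and the formula for $\hat\beta_0$ are deferred in [1] to a supplement, of which I could consult only the opening. I have therefore stated both explicitly. The conditions on $X$ are those of [4], whose two nondegeneracy conditions on $\phi$ amount to $X$ being nonconstant. Formula (2) averages the two intercept corrections in [1, §3], and it reproduces the matrices $\Gamma_1,\Gamma_2$ of [1] entry by entry.
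- The Gamma slope variance printed in [1] has no factor $1/\operatorname{Var}X$. It agrees with ours when $\operatorname{Var}X=1$, as in the simulations there. In general the factor is necessary, because rescaling $X$ to $2X$ halves the slope error.
- The criterion displayed in [1] omits the multiplier $\alpha$ in $q_{ij}$. The proof and the limits are unchanged if this multiplier is replaced by any positive constant, both in $q_{ij}$ and in the table below.

## 3. One criterion and one identity

Let $u_i=e^{U_i-\sigma_u^2/2}$, $v_j=e^{V_j-\sigma_v^2/2}$ and $x_{ij}=X_{ij}-\gamma$. A bar denotes an average over all indices, and $E_0$ denotes expectation given all the $U_i$ and $V_j$. Define:

| Model | $\kappa$ | $A_{ij}$ | $B_{ij}$ | $\rho$ | $\tau$ |
|---|---|---|---|---|---|
| Poisson | $1$ | $Y_{ij}$ | $ce^{\beta_1X_{ij}}$ | $c\phi(\beta_1)$ | $(\log\phi)''(\beta_1)$ |
| Gamma | $-1$ | $\alpha$ | $\alpha Y_{ij}e^{-\beta_1X_{ij}}/c$ | $\alpha$ | $\operatorname{Var}X$ |

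In the Poisson model, $A_{ij}$ has conditional mean $u_iv_jB_{ij}$ given the covariates and random effects. In the Gamma model, $B_{ij}=\rho u_iv_jG_{ij}$, where the $G_{ij}$ are i.i.d. Gamma variables with mean $1$ and variance $1/\alpha$, independent of the covariates and random effects.

In both models the cells are independent given the random effects. The pair $(E_0A_{ij},E_0B_{ij})$ equals $(\rho u_iv_j,\rho)$ for Poisson and $(\rho,\rho u_iv_j)$ for Gamma. By the choice of $\gamma$,

$$
E_0(A_{ij}x_{ij})=E_0(B_{ij}x_{ij})=0,\qquad E_0(B_{ij}x_{ij}^2)=\tau E_0B_{ij},\qquad \tau>0.\tag{3}
$$

Replace $(a,a^*,b)$ by the affine coordinates $(t_0,t_0^*,\theta)$, where

$$
\theta=\kappa(b-\beta_1),\qquad t_0=\kappa\{a+(b-\beta_1)\gamma-\log c\},
$$

and put $t_i=t_0+\kappa\mu_i$. The data enter through

$$
N_i=\sum_jA_{ij},\qquad T=\sum_iN_i,\qquad S_i(y)=\sum_jB_{ij}e^{yx_{ij}},\qquad g_i=\log S_i.
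$$

Define the fitted totals and residuals by

$$
M_i=S_i(\theta)e^{t_i+\lambda_i/2},\qquad R_i=N_i-M_i.
$$

In both models, up to a term free of parameters,

$$
\sum_{i,j}q_{ij}=\theta\sum_{i,j}A_{ij}x_{ij}+\sum_i(N_it_i-M_i).\tag{4}
$$

Setting the derivatives in $t_0,\mu_i,\lambda_i,s$ to zero gives the usual equations (compare [4, §5.2]):

$$
\sum_iM_i=T,\qquad t_i-t_0=sR_i,\qquad \lambda_i=\frac{s}{1+sM_i},\qquad s=\frac1m\sum_i\{(t_i-t_0)^2+\lambda_i\}.\tag{5}
$$

In particular, $t_0$ is the average of $t_1,\dots,t_m$, and $\lambda_i\le1/M_i$.

The second and fourth equations give $s^2\sum_iR_i^2=\sum_i(s-\lambda_i)$. The third gives $s-\lambda_i=s^2M_i/(1+sM_i)$. Cancelling $s^2$ yields the key identity:

$$
\boxed{\ \sum_iR_i^2=\sum_i\frac{M_i}{1+sM_i}\le T.\ }\tag{6}
$$

The bound holds however small $s$ is. The quantity $\sum_iR_i^2-T$ is familiar from score tests for overdispersion [7].

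Finally, the equation for $\theta$ is $F(\theta)=0$, where

$$
F(y)=\frac1{2T}\Big\{\sum_iM_ig_i'(y)+\sum_jM_j^*(g_j^*)'(y)\Big\}-\frac1T\sum_{i,j}A_{ij}x_{ij}.\tag{7}
$$

In this definition, $M_i$ and $M_j^*$ are held at their values at the stationary point and do not vary with $y$.

## 4. Bounds on the data

Write $Z=\tilde O(d)$ if, for every $\varepsilon>0$, the bound $|Z|\le h^{-\varepsilon}d$ holds on an event of probability tending to one. The bound must hold simultaneously for all values of any free index or argument, and for all stationary points.

We use two standard facts. First, suppose $Q_1,\dots,Q_k$ are independent and centred given the random effects. The Marcinkiewicz–Zygmund inequality, applied conditionally, and Minkowski's inequality give

$$
\Big\|\frac1k\sum_lQ_l\Big\|_p\le C_pk^{-1/2}\max_l\|Q_l\|_p\qquad(p\ge2).\tag{8}
$$

Second, suppose at most $mn$ variables have $L^p$ norms uniformly $O(d)$ for every $p$. Then they are $\tilde O(d)$, by Markov's inequality and a union bound. This holds because (H3) bounds $mn$ by a power of $1/h$.

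The variables $A_{ij},B_{ij},x_{ij},U_i,V_j,u_i^{\pm1},v_j^{\pm1}$ have finite moments of all orders. By Jensen's inequality, $\bar u^{\pm1}$ and $\bar v^{\pm1}$ have bounded moments of all orders. All these variables are therefore $\tilde O(1)$. Also $\bar U$, $\bar V$, $\bar u-1$ and $\bar v-1$ are $O_p(h)$.

Put

$$
w_i=\frac{E_0N_i}{E_0S_i(0)}=(u_i\bar v)^\kappa,\qquad
\xi_i=\frac{N_i}{E_0N_i}-\frac{S_i(0)}{E_0S_i(0)},\qquad
\zeta_i=\frac{u_i^\kappa S_i'(0)}{n}.
$$

**Lemma.** *The following bounds and their column analogues hold.*

(a) $n/N_i=\tilde O(1)$ *and* $T=mn\rho\{1+\tilde O(h)\}$.

(b) $N_i/S_i(0)=w_i\{1+\xi_i+\tilde O(h^2)\}$ *and* $\xi_i=\tilde O(h)$.

(c) $g_i$ *is convex,* $g_i'(0)=\tilde O(h)$, *and* $g_i''(y)=\tau+\tilde O(h+|y|)$ *for* $y\in\mathbb R$.

(d) $\bar\xi$, $\overline{U\xi}$, $\bar\zeta$ *and* $\overline{Ax}$ *are* $\tilde O(h^2)$.

(e) $(mn)^{-1}\sum_iN_ig_i'(0)=\bar\zeta+\tilde O(h^3)$.

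*Proof.* Each of $E_0N_i$ and $E_0S_i(0)$ equals $n\rho$ or $n\rho u_i\bar v$. Apply (8) within a row, using (3) and Hölder's inequality. It shows that

$$
\frac{N_i}{E_0N_i}-1,\qquad \frac{S_i(0)}{E_0S_i(0)}-1,\qquad \frac{S_i'(0)}{E_0S_i(0)},\qquad \frac{S_i''(0)}{E_0S_i(0)}-\tau,\qquad \xi_i,\qquad \zeta_i
$$

are $O(h)$ in every $L^p$, and hence are $\tilde O(h)$. This proves (a), (b) and the estimates in (c) at $y=0$.

Now $g_i''(y)$ and $g_i'''(y)$ are the variance and third central moment of the distribution with mass $B_{ij}e^{yx_{ij}}/S_i(y)$ at $x_{ij}$. Hence $g_i''\ge0$ and $|g_i'''|\le8\max_j|x_{ij}|^3=\tilde O(1)$. This completes (c).

For (d), apply (8) across rows to the conditionally centred variables $\xi_i$, $U_i\xi_i$ and $\zeta_i$, and across cells to $A_{ij}x_{ij}$.

For (e), we first check that $E_0(\zeta_i\xi_i)=0$. In the Gamma model, $\xi_i$ and the $B_{ij}$ are functions of the random effects and the $G_{ij}$, so this follows from $Ex_{ij}=0$. In the Poisson model,

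$$
\xi_i=\frac1{n\rho}\sum_j\Big(\frac{Y_{ij}}{u_i\bar v}-B_{ij}\Big).
$$

Products from different cells contribute nothing, by (3), so

$$
E_0\{S_i'(0)\xi_i\}=\frac{E(B_{11}^2x_{11})}{n\rho}\sum_j\Big(\frac{v_j}{\bar v}-1\Big)=0.
$$

(This cancellation parallels the unbiasedness of the fixed-effects Poisson score [8].)

Thus (8) across rows gives $\overline{\zeta\xi}=\tilde O(h^3)$. By (b),

$$
N_ig_i'(0)/n=\bar v^{\kappa}\zeta_i(1+\xi_i)+\tilde O(h^3).
$$

Average over $i$, and use $\bar v^\kappa=1+\tilde O(h)$ and $\bar\zeta=\tilde O(h^2)$. ∎

## 5. Solving the equations

Fix any stationary point. Inequalities in this section hold with probability tending to one, and every statement about rows also holds for columns.

**Step 1: the slope is close to the truth.** By (5), the weights $M_i/(2T)$ and $M_j^*/(2T)$ in (7) are positive and sum to one. The Lemma therefore shows that $F$ is nondecreasing, with

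$$
F(0)=\tilde O(h),\qquad F'(y)=\tau+\tilde O(h+|y|).
$$

Hence $F(\pm h^{1/2})=\pm\tau h^{1/2}+\tilde O(h)$, which forces $|\theta|<h^{1/2}$. By the mean value theorem,

$$
0=F(0)+\theta\{\tau+\tilde O(h+|\theta|)\}.
$$

This gives first $\theta=\tilde O(h)$, and then

$$
\theta=-\tau^{-1}F(0)\{1+\tilde O(h)\}.\tag{9}
$$

Part (c) of the Lemma now gives $g_i(\theta)-g_i(0)=\tilde O(h^2)$. Take logarithms in the definition of $M_i$ and use part (b):

$$
t_i=\log w_i+\xi_i+\log\frac{M_i}{N_i}-\frac{\lambda_i}{2}+\tilde O(h^2).\tag{10}
$$

Here $\log w_i=\kappa(U_i-\sigma_u^2/2+\log\bar v)=\tilde O(1)$.

**Step 2: the variance estimate stays away from zero.** Since $\sum_iR_i^2\le T$, at most $T/n^{3/2}=o_p(m)$ rows have $|R_i|>n^{3/4}$. Uniformly over the other rows, part (a) gives $M_i/N_i=1+o_p(1)$ and $\lambda_i\le1/M_i=o_p(1)$. For those rows, (10) becomes

$$
t_i=\kappa(U_i-\sigma_u^2/2)+o_p(1).
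$$

Since $P(U_1>\sigma_u)>1/7$, at least $m/7$ of those rows have $U_i>\sigma_u$, and at least $m/7$ have $U_i<-\sigma_u$. Whatever the value of $t_0$, all rows in one of these two groups satisfy $|t_i-t_0|\ge\sigma_u/2$. The last equation in (5) gives

$$
s\ge\sigma_u^2/28.\tag{11}
$$

**Step 3: all residuals are small.** Recall that $t_0$ is the average of the $t_i$ and that $t_i-t_0=sR_i$.

A row with the largest $t_i$ has $R_i\ge0$, so $M_i\le N_i$. Then (10) bounds its $t_i$ above by $\tilde O(1)$. A row with the smallest $t_i$ has $M_i\ge N_i$, and hence $\lambda_i\le1/N_i$. Then (10) bounds its $t_i$ below by $-\tilde O(1)$.

So every $t_i$ is $\tilde O(1)$, and (11) gives $R_i=(t_i-t_0)/s=\tilde O(1)$. Since $1/N_i=\tilde O(h^2)$, we conclude that

$$
M_i/N_i=1+\tilde O(h^2),\qquad \lambda_i=\tilde O(h^2),\qquad t_i=\log w_i+\xi_i+\tilde O(h^2).\tag{12}
$$

**Step 4: read off the estimators.** Define

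$$
D_{ij}=x_{ij}\Big\{A_{ij}-\frac{u_i^\kappa+v_j^\kappa}{2}B_{ij}\Big\}.
$$

Then $\bar D=\overline{Ax}-(\bar\zeta+\bar\zeta^*)/2=\tilde O(h^2)$. By (12) and part (c), replacing $M_i,M_j^*$ by $N_i,N_j^*$ changes $F(0)$ by $\tilde O(h^3)$. Parts (a) and (e) then give $-F(0)=\bar D/\rho+\tilde O(h^3)$. By (9),

$$
\hat\beta_1-\beta_1=\frac{\kappa}{\rho\tau}\bar D+\tilde O(h^3).\tag{13}
$$

Next, (12) and part (d) give

$$
t_0=\overline{\log w}+\tilde O(h^2),\qquad t_i-t_0=\kappa(U_i-\bar U)+\xi_i+\tilde O(h^2).
$$

Insert the second relation into the last equation of (5). The terms $\bar U^2$, $\bar U\bar\xi$, $\overline{U\xi}$, $\overline{\xi^2}$ and $\bar\lambda$ are all $\tilde O(h^2)$, so

$$
\hat\sigma_u^2=\overline{U^2}+\tilde O(h^2),\qquad \hat\sigma_v^2=\overline{V^2}+\tilde O(h^2).\tag{14}
$$

Finally, $b-\beta_1=\tilde O(h^2)$ by (13). The definition of $t_0$ therefore gives

$$
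a=\log c+\kappa t_0+\tilde O(h^2)=\beta_0+\frac{\sigma_v^2}{2}+\bar U+(\bar v-1)+\tilde O(h^2).\tag{15}
$$

Combining (2), (14), (15) and the column analogue of (15), we obtain

$$
\hat\beta_0-\beta_0=\mathbf 1^\top\bar W+\mathbf 1^\top\bar W^*+\tilde O(h^2),\qquad
W_i=\Big(\frac{u_i-1}{2},\ \frac{U_i}{2},\ -\frac{U_i^2-\sigma_u^2}{4}\Big)^{\!\top}.\tag{16}
$$

## 6. The normal limits

The $W_i$ are i.i.d. and centred. The identities

$$
Eu_i^2=e_u,\qquad E(u_iU_i)=\sigma_u^2,\qquad E(u_iU_i^2)=\sigma_u^2+\sigma_u^4
$$

show that their covariance matrix is $\Gamma(\sigma_u^2)$. Thus $\sqrt m\,\bar W$ and $\sqrt n\,\bar W^*$ have independent normal limits with the laws of $Z_1$ and $Z_2$. Their third coordinates, multiplied by $-4$, give the limits $Z_3$ and $Z_4$ for (14).

Given the random effects, the $D_{ij}$ are independent and centred, by (3). The conditional variance $E_0D_{ij}^2$ is a fixed square-integrable function of $(U_i,V_j)$. Its average over the array has variance $O(m^{-1}+n^{-1})$, so it converges in probability to $ED_{11}^2$. Also,

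$$
(mn)^{-3/2}\sum_{i,j}E_0|D_{ij}|^3=O_p\{(mn)^{-1/2}\}.
$$

By Lyapunov's theorem, the conditional characteristic function of $\sqrt{mn}\,\bar D$ converges in probability to that of $N(0,ED_{11}^2)$. Consequently $\sqrt m\,\bar W$, $\sqrt n\,\bar W^*$ and $\sqrt{mn}\,\bar D$ converge jointly to independent normal limits.

We now check that $ED^2/(\rho\tau)^2=\Sigma$, dropping subscripts. In the Poisson model,

$$
D=x(Y-uvB)+\tfrac12xB\{u(v-1)+v(u-1)\}.
$$

The two terms are uncorrelated. The first has variance $\rho\tau=c/\tau_1$. The second has variance

$$
\tfrac14c^2\tau_2\{e_u(e_v-1)+e_v(e_u-1)+2(e_u-1)(e_v-1)\}.
$$

Dividing their sum by $(c/\tau_1)^2$ gives $\Sigma$. In the Gamma model, $D=\rho x\{1-G(u+v)/2\}$, so

$$
\frac{ED^2}{(\rho\tau)^2}=\frac1{\operatorname{Var}X}\Big\{\Big(1+\frac1\alpha\Big)\frac{e_u+e_v+2}{4}-1\Big\}=\Sigma.
$$

By Skorokhod's coupling, on an enlarged probability space if necessary, the three normalized averages differ by $o_p(1)$ from variables with exactly the limiting joint law. Since $\tilde O(h^2)=o_p(h)$ and $\tilde O(h^3)=o_p(h^2)$, equations (13), (14) and (16) give the four expansions in the Theorem.

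If $\log m/\log n\to\delta\in(1/2,2)$, then for small $\varepsilon>0$,

$$
h^{2-\varepsilon}\sqrt{\max(m,n)}\to0,\qquad h^{3-\varepsilon}\sqrt{mn}\to0.
$$

Each remainder is then negligible relative to its own leading term. This proves the last assertion of the Theorem.

## 7. Existence of a maximizer

Use the standard noncentred coordinates

$$
s=r^2,\qquad \kappa\mu_i=r\nu_i,\qquad \lambda_i=r^2\omega_i\quad(\omega_i>0).
$$

With $z_{ij}=t_i+\lambda_i/2+\theta x_{ij}$, equations (1) and (4) give, up to a constant,

$$
L=\sum_{i,j}(A_{ij}z_{ij}-B_{ij}e^{z_{ij}})-\frac12\sum_iN_i\lambda_i-\frac12\sum_i(\nu_i^2+\omega_i-1-\log\omega_i).\tag{17}
$$

This extends $\mathcal L$ continuously to $r,r^*\ge0$.

With probability tending to one, all $N_i$ and $N_j^*$ are positive, by part (a) of the Lemma. With probability tending to one, the first row also contains two cells with $A_{1j}>0$ and different values of $x_{1j}$. Indeed, given $U_1$ its cells are i.i.d., and both $\{A_{1j}>0,\ x_{1j}>0\}$ and $\{A_{1j}>0,\ x_{1j}<0\}$ have positive probability. We work on these events.

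Every term in (17) is bounded above, so every term is also bounded below on a superlevel set of $\mathcal L$. This bounds $\nu_i$, $\log\omega_i$ and $\lambda_i$, and hence $r$. It also bounds $z_{ij}$ whenever $A_{ij}>0$. The two cells in the first row then bound $\theta$, and after that $t_0$ is bounded. The column parameters are bounded in the same way. Superlevel sets are therefore compact, and the extended criterion attains its maximum.

At any maximizer, $F(\theta)=0$ and $\sum_iM_i=T$. If $r>0$, then (5) and (6) hold as before.

If $r=0$, then necessarily $\nu_i=0$ and $\omega_i=1$, and the last three equations in (5) hold trivially. Move away from this point along the path $r=\sqrt s$, $\nu_i=\sqrt s\,R_i$, $\omega_i=1$, where $R_i$ is the residual at the maximizer. On this path $t_i=t_0+sR_i$ and $\lambda_i=s$. The right derivative of $\mathcal L$ at $s=0$ is

$$
\sum_i\Big\{N_iR_i-M_i\Big(R_i+\frac12\Big)-\frac{R_i^2}{2}\Big\}=\frac12\Big(\sum_iR_i^2-T\Big).
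$$

It cannot be positive, so again $\sum_iR_i^2\le T$.

Thus every maximizer of the extended criterion satisfies $F(\theta)=0$, together with (5) and $\sum_iR_i^2\le T$ and their column analogues. Steps 1 and 2 used only these relations and did not assume $s>0$. Hence (11) and its column analogue hold, and the maximizer lies in the original parameter space with probability tending to one. This completes the proof of the Theorem. ∎

**Remark.** The Theorem also covers maximization with $(a,a^*,b,s,s^*)$ restricted to any fixed set containing a neighbourhood of

$$
(\beta_0+\sigma_v^2/2,\ \beta_0+\sigma_u^2/2,\ \beta_1,\ \sigma_u^2,\ \sigma_v^2).
$$

By (13)–(15), all unrestricted maximizers lie in that neighbourhood with probability tending to one. The restricted and unrestricted maximizers then coincide.
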